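\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\Rp}{{\mathbb R}_{\ge 0}}
\newcommand{\Fbe}{F_{\rm be}}
\newcommand{\fbe}{f_{\rm be}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\TT}{\overline{T}/\overline{T}_c}

\title{\Large A short proof of convergence and non-convergence to Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Lu showed that, for isotropic solutions of the spatially homogeneous Boltzmann equation for Bose-Einstein particles, convergence to Bose-Einstein condensation (BEC) depends on the order $2\eta$ at which the cross section vanishes at zero relative velocity. We give a short proof of their theorem, together with the entropy decay on which it rests. For $0\le\eta<1$ we obtain strong convergence to equilibrium at a better rate, with no local condition on the initial datum. For $\eta\ge1$ we prove $F_t(\{0\})\le e^{at}F_0(\{0\})$, so that no condensate is created; an example shows that $a$ must depend on the cross section. The entropy decay comes from a first order linear differential equation, and both statements on condensation come from the test function $e^{-x/\vep}$.
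\end{abstract}

\section{Introduction}

We consider the equation of Nordheim \cite{Nordheim} and Uehling and Uhlenbeck \cite{UU},
\begin{equation}\label{eq}
\partial_tf=\int_{{\mathbb R}^3\times{\mathbb S}^2}B({\bf v}-{\bf v}_*,\omega)\big(f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\big)\dd\omega\dd{\bf v}_*.
\end{equation}
Here $f,f_*,f',f_*'$ are the values of the density at ${\bf v}$, ${\bf v}_*$, ${\bf v}'={\bf v}-(({\bf v}-{\bf v}_*)\cdot\omega)\omega$ and ${\bf v}_*'={\bf v}+{\bf v}_*-{\bf v}'$. The kernel is
\begin{equation}\label{kernel}
B=\frac{|({\bf v}-{\bf v}_*)\cdot\omega|}{(4\pi)^2}\,\Phi(|{\bf v}-{\bf v}'|,|{\bf v}-{\bf v}_*'|),\qquad 0\le\Phi\in C_b(\Rp^2),\quad \Phi(r,\rho)=\Phi(\rho,r).
\end{equation}
Hard spheres correspond to $\Phi\equiv1$, and a weakly coupled potential $\phi$ to $\Phi=(\widehat\phi(r)+\widehat\phi(\rho))^2$, see \cite{BCEP,ESY}.

Global isotropic measure solutions were constructed in \cite{Lu2004}. For hard spheres, finite time condensation was proved in \cite{EV1,EV2,Lu2013}, and the long time behavior was studied in \cite{Lu2005,Lu2016}. For cross sections vanishing like $|{\bf v}-{\bf v}_*|^{2\eta}$, Cai and Lu proved strong convergence to equilibrium when $\eta<1/4$ \cite{CL1}. In \cite{CL2} they reached all $\eta<1$ under a local condition on the initial datum, and showed that no condensate is created when $\eta\ge1$ (see also \cite{Cai}). Luo and Liu \cite{LL} then removed the local condition, taking the relaxation theorem of \cite{CL2} as an input. Our purpose is to prove the main theorem of \cite{CL2}, and that relaxation theorem, by elementary means.

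We use the weak formulation of \cite{CL1} in the energy variable $x=|{\bf v}|^2/2$. For $x,y,z\ge0$ put $x_*=(y+z-x)_+$. If $xx_*yz>0$, let
\begin{gather}
W(x,y,z)=\frac1{4\pi\sqrt{xyz}}\int_{s_-}^{s_+}\!\!\int_0^{2\pi}\Phi(\sqrt2s,\sqrt2Y)\dd\theta\dd s,\label{W1}\\
Y=\big|\sqrt{z-\xi}+e^{{\rm i}\theta}\sqrt{x-\xi}\,\big|,\qquad \xi=\frac{(x-y+s^2)^2}{4s^2},\notag
\end{gather}
where $s_-=|\sqrt x-\sqrt y|\vee|\sqrt{x_*}-\sqrt z|$ and $s_+=(\sqrt x+\sqrt y)\wedge(\sqrt{x_*}+\sqrt z)$. On this interval $\xi\le x\wedge z$, and its length is $2\sqrt{\min\{x,x_*,y,z\}}$. Further, let
\begin{equation}\label{W2}
\begin{aligned}
W(0,y,z)&=\Phi(\sqrt{2y},\sqrt{2z})/\sqrt{yz}&&\text{if }y,z>0,\\
W(x,0,z)=W(x,z,0)&=\Phi(\sqrt{2x},\sqrt{2(z-x)})/\sqrt{xz}&&\text{if }z>x>0,
\end{aligned}
\end{equation}
and $W=0$ in the remaining cases. With ${\rm d}m(x)=\sqrt x\dd x$, set
\begin{gather*}
\Delta\vp(x,y,z)=\vp(x)+\vp(x_*)-\vp(y)-\vp(z),\\
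\cK[\vp]=W\Delta\vp,\qquad \cJ[\vp](y,z)=\frac12\int_0^{y+z}\cK[\vp](x,y,z)\dd m(x).
\end{gather*}
Let ${\cal B}_1^+$ be the set of positive Borel measures $F$ on $\Rp$ with finite mass $N(F)=\int{\rm d}F$ and finite energy $E(F)=\int x\dd F$.

\begin{definition}\label{def}
A family $\{F_t\}_{t\ge0}\subset{\cal B}_1^+$ is a \emph{conservative measure-valued isotropic solution} of Eq.\eqref{eq}, briefly a \emph{solution}, if $N(F_t)$ and $E(F_t)$ are constant and, for each $\vp\in C_b^2(\Rp)$, the function $t\mapsto\int\vp\dd F_t$ is $C^1$ on $[0,\infty)$ with
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int\vp\dd F_t=\int_{\Rp^2}\cJ[\vp]\dd^2F_t+\int_{\Rp^3}\cK[\vp]\dd^3F_t.
\end{equation}
\end{definition}

{\bf Notation.} We write ${\rm d}^kF$ for the product measure, $\|\mu\|=\int{\rm d}|\mu|$ and $\|\mu\|_1=\int(1+x)\dd|\mu|$. Weak convergence is tested against $C_b$. For $xx_*yz>0$ put $w=\sqrt{xyz}\,W$. Two standard properties of the weak formulation will be used.
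\begin{itemize}
\item[(P1)] $W$ is symmetric in $y,z$, and $w$ is invariant under $x\leftrightarrow x_*$ and under $(x,x_*)\leftrightarrow(y,z)$.
\item[(P2)] For $\vp\in C_b^2(\Rp)$, the functions $\cK[\vp]$ and $\cJ[\vp]/(1+\sqrt y+\sqrt z)$ are bounded and continuous.
\end{itemize}
See \cite[Lemma 6.3]{CL1} for the symmetry in $y,z$; given this, the rest of (P1) can be read off from \eqref{W1}. For (P2) see \cite[Remark 1.3]{CL1}. If $\Phi\le1$, the definition of $W$ gives
\begin{equation}\label{upper}
w\le\sqrt{\min\{x,x_*,y,z\}},\qquad \sqrt x\,W(x,y,z)\le(y\vee z)^{-1/2}.
\end{equation}

{\bf Bose-Einstein Distribution.} Given $N,E>0$, the ratio of the kinetic temperature to the critical one is
\[
\TT=\frac{(2\pi)^{1/3}\zeta(3/2)^{5/3}}{3\zeta(5/2)}\,\frac{E}{N^{5/3}}<2.273\,\frac E{N^{5/3}}.
\]
The equilibrium with mass $N$ and energy $E$ is (see \cite{Lu2004})
\[
\Fbe=\fbe\,m+\big(1-(\TT)^{3/5}\big)_+N\delta_0,\qquad \fbe(x)=\frac1{Ae^{x/\kappa}-1},
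\]
where $A\ge1$ and $\kappa>0$ depend on $N,E$, and $A=1$ if $\TT\le1$.

\medskip
{\bf Entropy.} If $F\in{\cal B}_1^+$ has regular part $fm$, then, omitting the customary factor $4\pi\sqrt2$,
\[
S(F)=\int{\sf s}(f)\dd m,\qquad {\sf s}(f)=(1+f)\log(1+f)-f\log f\ge0.
\]
This concave functional is upper semicontinuous: if $f_jm\to F$ weakly with bounded mass and energy, then $\limsup S(f_jm)\le S(F)$ \cite[Lemma 3.2]{CL1}.

\medskip
The two classes of kernels \eqref{kernel} are the following.

\begin{assumption}\label{A1}
$\Phi(r,\rho)$ is non-decreasing in $\rho$, and $b_0\min\{1,(r^2+\rho^2)^\eta\}\le\Phi\le1$ for some $0<b_0<1$ and $\eta\ge0$.
\end{assumption}

\begin{assumption}\label{A2}
$\Phi\in C_b^2(\Rp^2)$ and $\Phi\le\min\{1,(r^2+\rho^2)^\eta\}$ for some $\eta\ge0$. In this case we put $C_\Phi=\max\{\sup|\partial_\rho^2\Phi|,\ \sup|\partial_r\partial_\rho\Phi|\}$.
\end{assumption}

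{\bf Main Result.}

\begin{theorem}\label{main}
Let $F_0\in{\cal B}_1^+$ have mass $N>0$ and energy $E>0$, and let $\Fbe$ be the corresponding equilibrium.

{\rm(I)} Suppose Assumption \ref{A1} holds with $0\le\eta<1$. There is a solution with initial datum $F_0$ such that
\begin{equation}\label{ent}
S(\Fbe)-S(F_t)\le C_0(1+t)^{-\lambda}\qquad\forall\,t\ge0,
\end{equation}
with $\lambda=1/7$ and $C_0=C_0(N,E,b_0,\eta)$. Every solution with initial datum $F_0$ that satisfies \eqref{ent} for some $\lambda,C_0>0$ also satisfies
\begin{equation}\label{conv}
|F_t(\{0\})-\Fbe(\{0\})|\le\|F_t-\Fbe\|_1\le C(1+t)^{-\frac{(1-\eta)\lambda}{4-\eta}}\log(2+t)\qquad\forall\,t\ge0,
\end{equation}
with $C=C(N,E,b_0,\eta,\lambda,C_0)$. If in addition, for some $0\le\alpha<1-\eta$ and with $\beta=\frac12(1-\eta-\alpha)$, $p=\frac32+\alpha$,
\begin{equation}\label{local}
\frac EN\le\frac1{4p},\qquad\inf_{0<\vep\le1/2}\frac{F_0([0,\vep])}{\vep^\alpha}\ge\frac{2^{9.5+\alpha}(4p)^{2\beta}}{b_0\log2}\Big(\frac p\beta\Big)^{2p}\Big(\frac EN\Big)^{\frac12+2\beta},
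\end{equation}
then $\TT<8\cdot10^{-4}\,b_0^{2/3}(1-\eta)^2$.

{\rm(II)} Suppose Assumption \ref{A2} holds with $\eta\ge1$. Every solution with initial datum $F_0$ satisfies
\begin{equation}\label{noBEC}
F_t(\{0\})\le e^{at}F_0(\{0\})\qquad\forall\,t\ge0,\qquad a=4\max\{1,C_\Phi\}N^2.
\end{equation}
Hence, if $F_0(\{0\})=0$ and $\TT<1$, then $F_t(\{0\})\equiv0$ and $\inf_{t\ge0}\|F_t-\Fbe\|\ge\Fbe(\{0\})>0$.
\end{theorem}

\begin{remark}
(1) Part (I) of the main theorem of \cite{CL2} assumes \eqref{local}, and concerns solutions satisfying \eqref{ent} with $\frac1{20}<\lambda<\frac1{19}$ and $C_0=C_0(N,E,b_0,\eta,\lambda)$. It asserts that $\TT$ is small and that $\|F_t-\Fbe\|_1\le C(1+t)^{-\frac{(1-\eta)\lambda}{2(4-\eta)}}$. This is contained in part (I) above, where the exponent is doubled up to a logarithm.

(2) The arXiv version of \cite{CL2} states \eqref{noBEC} with $a=48\sqrt2N^2$. Our bound implies this when $C_\Phi\le12\sqrt2$. For general $\Phi$ that value is false, as the example at the end of Section 4 shows. The argument of \cite{CL2} yields $a=8\sqrt2(2+C_\Phi)N^2$, which is larger than our constant.

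(3) The proof uses several known ideas. The symmetrization of the cubic term and the monotonicity of $e^{\sqrt{NE}t}F_t(\{0\})$ come from \cite{EV2,Lu2013,CL1}. Lemma \ref{kern} and the plan of proof of part (II) follow \cite{CL1,CL2}, with shorter computations. The growth inequality \eqref{growth} for the logarithm of an exponentially weighted mass is, with a truncated weight, the one-scale estimate of Luo and Liu \cite{LL}. They insert it into a weighted sum of completion levels and argue by contradiction, and their main theorems give no rate in $\|\cdot\|_1$. We integrate it in time instead. This gives an a priori bound valid for every solution, from which the rate follows at once.

(4) The main simplification concerns \eqref{ent}. Its proof in \cite{CL1,CL2} combines Villani's entropy dissipation inequality, a positive lower bound for the entropy, and a time-dependent modification of the solution. Lemma \ref{diss} replaces all three. It makes the classical solution of Cauchy's functional equation quantitative, in the spirit of \cite{Des}, for the function $f/(1+f)$ also used in \cite{EV1,CL1}. Lemma \ref{dist} is the usual duality proof of a weighted Csisz\'ar-Kullback inequality, cf.\ \cite{BV}.
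\end{remark}

Section 2 treats the entropy and the convergence away from zero energy. Section 3 contains the estimates near zero energy, and Section 4 completes the proof. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,E,b_0,\eta$.

\section{Entropy and Semi-Strong Convergence}

For $\psi>0$ let
\[
\Lambda(\psi)=\sup_{f\ge0}\big({\sf s}(f)-\psi f\big)=-\log(1-e^{-\psi}).
\]
The supremum is attained at $f=1/(e^\psi-1)=-\Lambda'(\psi)$, and $\Lambda''(\psi)=(2\sinh\frac\psi2)^{-2}$. Hence, for every Borel function $\psi\ge0$ that is positive on $(0,\infty)$,
\begin{equation}\label{dual}
S(F)\le\int\psi\dd F+\int\Lambda(\psi)\dd m.
\end{equation}
Equality holds for $F=\Fbe$ and $\psi=\psi_0:=\log A+x/\kappa$.

\begin{lemma}\label{dist}
If $F\in{\cal B}_1^+$ has mass $N$ and energy $E$, then for $0<R\le1$
\[
\int_{(R,\infty)}(1+x)\dd|F-\Fbe|\le C\Big(\frac{S(\Fbe)-S(F)}R+\sqrt R\Big).
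\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\pm\frac R{4\kappa}(1+x){\bf1}_{\{x>R\}}$, with the sign of $F-\Fbe$ given by the Hahn decomposition. Then $|\chi|\le x/(2\kappa)$, so Taylor's formula gives
\[
\Lambda(\psi_0-\chi)\le\Lambda(\psi_0)+\chi\fbe+\tfrac12\chi^2\Lambda''(x/(2\kappa)).
\]
Use \eqref{dual} with $\psi=\psi_0-\chi$. Since $\int\psi_0\dd F=\int\psi_0\dd\Fbe$, we get
\[
\int|\chi|\dd|F-\Fbe|\le S(\Fbe)-S(F)+CR^2\int_R^\infty\frac{(1+x)^2\sqrt x}{\sinh^2(x/(4\kappa))}\dd x.
\]
The last term is at most $CR^{3/2}$.
\end{proof}

\begin{lemma}\label{kern}
Let $0\le x\le y\le z$ and $y>0$. Write $\langle\cdot\rangle$ for the average over $|s-\sqrt y|\le\sqrt x$, $0\le\theta\le2\pi$, which means evaluation at $s=\sqrt y$ if $x=0$. Then
\begin{equation}\label{avg}
W(x,y,z)=\frac{\langle\Phi(\sqrt2s,\sqrt2Y)\rangle}{\sqrt{yz}},\qquad W(y,x,z)=\frac{\langle\Phi(\sqrt2s,\sqrt2Y^\sharp)\rangle}{\sqrt{yz}}\quad\text{if }y<z,
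\end{equation}
where $Y^\sharp\ge0$ and $0\le Y-Y^\sharp\le\sqrt y$. Under Assumption \ref{A1},
\begin{equation}\label{lowW}
W(x,y,z)\ge\frac{b_0(1\wedge z)^\eta}{2\sqrt{yz}},
\end{equation}
and for all positive $x,x_*,y,z$, in any order,
\begin{equation}\label{loww}
w\ge\frac{b_0}2\sqrt{\min\{x,x_*,y,z\}}\,\Big(1\wedge\frac{y+z}2\Big)^\eta.
\end{equation}
\end{lemma}

\begin{proof}
In both $W(x,y,z)$ and $W(y,x,z)$ the smallest of the four energies is $x$, so $s_\pm=\sqrt y\pm\sqrt x$. Exchanging $x$ and $y$ replaces $\xi$ by $\xi+y-x$. Thus \eqref{W1} and \eqref{W2} give \eqref{avg} with $Y=|q_2+e^{{\rm i}\theta}q_0|$ and $Y^\sharp=|q_1+e^{{\rm i}\theta}q_0|$, where
\[
q_0=\sqrt{x-\xi}\ \le\ q_1=\sqrt{z-y+x-\xi}\ \le\ q_2=\sqrt{z-\xi}.
\]
The map $q\mapsto|q+e^{{\rm i}\theta}q_0|$ is non-decreasing and $1$-Lipschitz for $q\ge q_0$. Hence $0\le Y-Y^\sharp\le q_2-q_1\le\sqrt y$.

Next, $Y\ge q_2-q_0\ge\sqrt z-\sqrt x$. On the half $s\ge\sqrt y$ of the range we therefore have $2(s^2+Y^2)\ge(s+Y)^2\ge z$, which proves \eqref{lowW}. By (P1), \eqref{loww} reduces to the case $x\le y\le z$, where it follows from \eqref{lowW}.
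\end{proof}

The rest of this section serves only for the existence statement in part (I). For $K>1$ let
\[
I=[1/K,K],\qquad\Omega=\{(x,y,z):\ x,x_*,y,z\in I\}.
\]
For a bounded function $f\ge0$ vanishing outside $I$, write $f_x=f(x)$, $g=f/(1+f)$, $\Pi=(1+f_x)(1+f_{x_*})(1+f_y)(1+f_z)$, and
\[
D(f)=\int_\Omega w\,\Pi\,\big(\sqrt{g_xg_{x_*}}-\sqrt{g_yg_z}\big)^2\dd x\dd y\dd z.
\]
When $D$ is small, $g_xg_{x_*}$ is close to $g_yg_z$. Integrating this relation in $y$ and $z$ will give a linear differential equation for $G(x)=\int_x^\infty g(y)\dd y$.

\begin{lemma}\label{diss}
Let Assumption \ref{A1} hold, and let $F=fm$, with $f$ as above, satisfy $N(F)\le2N$, $E/2\le E(F)\le2E$ and $\int x^2\dd F\le M$. Then for $K\ge K_0$
\[
S(\Fbe)-S(F)\le C\big(D(f)^{1/8}+K^{-1/4}+|N(F)-N|+|E(F)-E|\big),
\]
where $C$ and $K_0$ depend only on $N,E,M,b_0,\eta$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $M$. Since $g\le1\wedge f$, we have
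\begin{equation}\label{gmom}
\int_0^\infty(1+x)^{5/2}g\dd x\le C,\qquad G\le C,\qquad\int_0^\infty(1+x)G\dd x\le C.
\end{equation}

{\bf Step 1. $G$ is not small.} Choose $r<1$ and $R>2$ with $4rN+M/R\le E/4$, and let $K_0=\max\{1/r,2R\}$. The interval $[2r,R]$ carries energy at least $E/4$, so $c\le\int_{2r}^Rf\dd x\le C$. The box $x\in[r,2r]$, $y,z\in[2r,R]$ lies in $\Omega$, and $w\ge c$ on it by \eqref{loww}. Also
\[
\Pi\big(\sqrt{g_xg_{x_*}}-\sqrt{g_yg_z}\big)^2\ge\tfrac12f_yf_z-(1+f_y)(1+f_z)g_x.
\]
Integration over the box gives $D\ge c_1-CG(r)$ with a constant $c_1>0$. If $D\ge c_1/2$, the lemma holds because $S(F)\ge0$. So assume $D<c_1/2$, and hence $G(r)\ge c$. Put
\[
\mu=\int_r^\infty G\dd y,\qquad k=G(r)/\mu,\qquad\gamma_0=kG(0).
\]
As $|G'|\le1$, we have $\mu\ge G(r)^2/2$. By \eqref{gmom}, the numbers $\mu,k,\gamma_0$ all lie in $[c,C]$.

{\bf Step 2. The differential equation.} For each $x>0$,
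\[
\iint_{y>r,\,z>x}g_xg_{x_*}\dd y\dd z=\mu g(x),\qquad\iint_{y>r,\,z>x}g_yg_z\dd y\dd z=\mu kG(x).
\]
Let $V(x)=1+\sqrt x(1+f_x)$ and $T=\{y>r,\ z>x>0\}$. Then
\[
\delta:=\int_0^\infty V|g-kG|\dd x\le\frac1\mu\int_TV(x)|g_xg_{x_*}-g_yg_z|\dd x\dd y\dd z.
\]
On $T\cap\Omega$ we have $w\Pi\ge c(1\wedge\sqrt x)(1+f_x)$ by \eqref{loww}. By the Cauchy-Schwarz inequality and \eqref{gmom}, this set contributes at most
\[
C\sqrt D\,\Big(\int_0^\infty(1+x^{-1/2})(1+x+xf)(g+kG)\dd x\Big)^{1/2}\le C\sqrt D.
\]
On $T\setminus\Omega$, either $x<1/K$ or $x+x_*=y+z>K$. The first set contributes at most $C/K$, because $V\le2$ there. By \eqref{gmom} and $\int_0^zV\dd x\le C(1+z)^{3/2}$, the second contributes at most
\[
\frac CK\int_TV\big((x+x_*)g_xg_{x_*}+(y+z)g_yg_z\big)
\le\frac CK\int_0^\infty V(x)\Big((1+x)g_x+\int_x^\infty(1+z)g_z\dd z\Big)\dd x\le\frac CK.
\]
Thus $\delta\le C(\sqrt D+1/K)$, and in particular $\delta\le C$.

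{\bf Step 3. $g$ is close to an exponential.} Since $G'+kG=kG-g$, the function $v=kG-\gamma_0e^{-kx}$ satisfies
\[
|v(x)|\le k\int_0^xe^{-k(x-y)}|g-kG|(y)\dd y.
\]
Hence $\sup|v|+\int(1+\sqrt x)|v|\dd x\le C\delta$, and so $\int V|g-\gamma_0e^{-kx}|\dd x\le C\delta$. If $\gamma_0>1$, then $g\le1$ gives
\[
C\delta\ge\int_0^\infty(\gamma_0e^{-kx}-1)_+\dd x=\frac{\gamma_0-1-\log\gamma_0}k\ge c(\gamma_0-1)^2.
\]
In either case $\gamma(x)=(\gamma_0\wedge1)e^{-kx}$ satisfies
\begin{equation}\label{close}
\int(1+f)|g-\gamma|\dd m\le C\sqrt\delta.
\end{equation}

{\bf Step 4. The entropy.} The function $\psi=-\log\gamma$ is affine, and $cx\le\psi\le C(1+x)$. Applying \eqref{dual} to $\Fbe$, we obtain
\[
S(\Fbe)-S(F)\le\int h\dd m+C\big(|N(F)-N|+|E(F)-E|\big),\qquad h=\psi f+\Lambda(\psi)-{\sf s}(f)\ge0.
\]
Let $b=1/(e^\psi-1)\le1/\psi$. As a function of $f$, $h$ is convex with slope at most $\psi$. It vanishes at $f=b$, and equals $\Lambda(\psi)=\log(1+b)\le b$ at $f=0$. So $h\le\psi(f-b)$ for $f\ge b$, and $h\le\Lambda(\psi)(b-f)/b$ for $f\le b$. Since $f-b=(1+b)(1+f)(g-\gamma)$,
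\[
h^2\le\big(\psi^2f+\Lambda(\psi)\big)|f-b|\le\big(\psi^2f+\Lambda(\psi)\big)(1+1/\psi)\cdot(1+f)|g-\gamma|.
\]
We have $\int(\psi^2f+\Lambda(\psi))(1+1/\psi)\dd m\le C$. By the Cauchy-Schwarz inequality and \eqref{close}, $\int h\dd m\le C\delta^{1/4}$. The bound on $\delta$ finishes the proof.
\end{proof}

\begin{theorem}\label{exist}
Let Assumption \ref{A1} hold with any $\eta\ge0$, and let $F_0\in{\cal B}_1^+$ have mass $N>0$ and energy $E>0$. There is a solution with initial datum $F_0$ such that $S(\Fbe)-S(F_t)\le C(1+t)^{-1/7}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
{\bf Step 1. A truncated equation.} By truncation and mollification, choose $f_0^K$ vanishing outside $I$ and bounded above and away from zero on $I$, such that $f_0^Km\to F_0$ weakly and the masses and energies $N_K,E_K$ tend to $N,E$. Take $K$ so large that $N_K/N$ and $E_K/E$ lie in $[\frac12,2]$. Consider the ordinary differential equation in $L^\infty(I)$
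\[
\sqrt x\,\partial_tf_x=\iint{\bf1}_\Omega\,w\big(f_yf_z(1+f_x+f_{x_*})-f_xf_{x_*}(1+f_y+f_z)\big)\dd y\dd z,\qquad f|_{t=0}=f_0^K.
\]
Its right side is a polynomial in $f$, so a local solution exists. By (P1), $F^K_t=f(\cdot,t)m$ satisfies
\begin{equation}\label{weakK}
\frac{\rm d}{{\rm d}t}\int\vp\dd F_t^K=\int_\Omega\cK[\vp]\,\big({\rm d}F_t^K(x)+\tfrac12{\rm d}m(x)\big)\dd F_t^K(y)\dd F_t^K(z),
\end{equation}
so mass and energy are conserved. Any two of $x_*,y,z$ can serve as variables of integration. The mass bound therefore gives $-C_Kf\le\partial_tf\le C_K(1+\|f\|_\infty)$ as long as $f>0$. Hence $f$ is global, and is bounded above and away from zero on $I$ on finite time intervals. Using (P1), ${\sf s}'(f)=-\log g$ and $(X-X')\log(X/X')\ge4(\sqrt X-\sqrt{X'})^2$, we find
\begin{equation}\label{Hthm}
\frac{\rm d}{{\rm d}t}S(F_t^K)=\frac14\int_\Omega w\,\Pi\,(g_yg_z-g_xg_{x_*})\log\frac{g_yg_z}{g_xg_{x_*}}\dd x\dd y\dd z\ge D(f).
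\end{equation}

{\bf Step 2. The second moment.} This is a Povzner-type estimate. Let $M_q=\int x^q\dd F_t^K$. For $\vp=x^2$ we have $\Delta\vp=2(x-y)(x-z)=2(yz-xx_*)$. By \eqref{upper}, $\cK[\vp]\le2\sqrt{yz}$, so the cubic term in \eqref{weakK} is at most $C$. In the quadratic term let $y\le z$. By \eqref{upper}, the points $x\notin[y,z]$ contribute at most $2y^2\sqrt z$. The points $x\in[y,z]$ all belong to the domain of integration, and by \eqref{loww} they contribute at most $-\frac{b_0}{12}(1\wedge\frac z2)^\eta(z-y)^3/\sqrt z$. The sum is at most $C(1+yz^{3/2})-cz^{5/2}$. By H\"older's inequality,
\[
M_2'\le C(1+M_{3/2})-cM_{5/2}\le C-cM_2^{3/2},\qquad\text{hence}\qquad M_2(t)\le C(1+t^{-2}).
\]

{\bf Step 3. Decay.} Let $H_K=S(\Fbe)-S(F_t^K)\le S(\Fbe)$. For $t\ge1$, Lemma \ref{diss} gives $H_K\le CD(f)^{1/8}+\epsilon_K$, where $0\le\epsilon_K\to0$ and $\epsilon_K$ does not depend on $t$. By \eqref{Hthm}, $H_K'\le-c(H_K-\epsilon_K)_+^8$ for $t\ge1$. Therefore
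\begin{equation}\label{decayK}
H_K(t)\le C(1+t)^{-1/7}+\epsilon_K\qquad\forall\,t\ge0.
\end{equation}

{\bf Step 4. The limit.} Fix $\vp\in C_b^2(\Rp)$ and let constants depend on it. We claim that dropping the restriction to $\Omega$ changes the right side of \eqref{weakK} by $O(K^{-1/2})$, uniformly in $t$. For $y,z\in I$ and $x_*>0$, a point outside $\Omega$ has $y+z>K$ or $x\wedge x_*<1/K$.

By (P2) and \eqref{upper}, the first set contributes at most $C\int_{y+z>K}\sqrt{y+z}\dd^2F_t^K\le CK^{-1/2}$. On the second set, $|\Delta\vp|\le C|x-y||x-z|\le Cyz$, so $|\cK[\vp]|\le C\sqrt{yz/(Kx)}$. In the quadratic term $x$ ranges over a set of length at most $2/K$, which gives $O(K^{-3/2})$. In the cubic term $x\in I$, so $x_*<1/K$ and $x\ge y$. Then $|\cK[\vp]|\le C\sqrt{z/K}$, and the claim follows.

By (P2), the functions $t\mapsto\int\vp\dd F_t^K$ are uniformly Lipschitz, and the energy bound gives tightness. Along a subsequence, $F_t^K$ thus converges weakly for every $t$ to a weakly continuous family $F_t$ with mass $N$ and initial value $F_0$. Step 2 shows that $E(F_t)=E$ for $t>0$. By (P2) and the energy bound, we can pass to the limit in the time-integrated form of \eqref{weakK}, and the right side of \eqref{weak} is continuous in $t$. So $F_t$ is a solution. The upper semicontinuity of $S$ and \eqref{decayK} give the stated bound.
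\end{proof}

\section{Some Estimates for Condensation}

In this section $\Phi\le1$, $F_t$ is any solution with mass $N>0$ and energy $E>0$, and
\[
\vp(x)=e^{-x/\vep},\qquad u(t)=\int\vp\dd F_t,\qquad n(t)=F_t(\{0\}),\qquad c_0=\sqrt{NE}.
\]
Note that $u(t)\to n(t)$ as $\vep\to0$. For $x\le y+z$ we have the factorization
\begin{equation}\label{factor}
\Delta\vp(x,y,z)=\vp(x)\big(1-e^{(x-y)/\vep}\big)\big(1-e^{(x-z)/\vep}\big).
\end{equation}
By (P1), the function
\[
\Sigma(x,y,z)=\cK[\vp](x,y,z)+\cK[\vp](y,x,z)+\cK[\vp](z,x,y)
\]
is symmetric, and $\int\cK[\vp]\dd^3F=\frac13\int\Sigma\dd^3F$.

\begin{lemma}\label{expo}
{\rm(I)} For $0\le x\le y\le z$,
\begin{equation}\label{Sigma}
\Sigma=W(x,y,z)P+\big(W(x,y,z)-W(y,x,z)\big)Q+\cK[\vp](z,x,y),
\end{equation}
where
\[
P=\vp(x+z-y)\big(1-\vp(y-x)\big)^2,\qquad Q=\big(\vp(x)-\vp(y)\big)\big(1-\vp(z-y)\big).
\]
The last term of \eqref{Sigma} vanishes unless $z<x+y$, and then it lies between $0$ and $W(z,x,y)\vp(x+y-z)$.

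{\rm(II)} With $\cJ^+(y,z)=\frac12\int_0^{y\wedge z}\cK[\vp]\dd m(x)\ge0$,
\begin{equation}\label{J}
\int\cJ^+\dd^2F_t-c_0u(t)\le\int\cJ[\vp]\dd^2F_t\le\sqrt{2\vep}\,N^2.
\end{equation}
\end{lemma}

\begin{proof}
(I) Expanding the products gives $Q=-\Delta\vp(y,x,z)$ and $P=\Delta\vp(x,y,z)+\Delta\vp(y,x,z)$, which proves \eqref{Sigma}. For $z<x+y$ we have $\Delta\vp(z,x,y)=\vp(x+y-z)(1-\vp(z-x))(1-\vp(z-y))$. Otherwise $W(z,x,y)=0$.

(II) Let $y\le z$ and $z>0$. By \eqref{factor}, $\Delta\vp\ge0$ unless $y<x<z$, and there $\Delta\vp\ge-\vp(y)$. So \eqref{upper} gives $\cJ[\vp]\ge\cJ^+-\frac12\vp(y)\sqrt z$. The lower bound follows by symmetry, since $\int\sqrt z\dd F_t\le c_0$. Finally $\Delta\vp\le\vp(x)+\vp(x_*)$, so
\[
\cJ[\vp]\le z^{-1/2}\int_0^{2z}\vp\dd x\le z^{-1/2}\min\{\vep,2z\}\le\sqrt{2\vep}.\qedhere
\]
\end{proof}

The next lemma says that for $\eta<1$ no solution can keep much mass at small positive energies.

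\begin{lemma}\label{shell}
Let Assumption \ref{A1} hold with $0\le\eta<1$. Then $e^{c_0t}n(t)$ is non-decreasing, and
\begin{equation}\label{apriori}
\Big(\int_t^{t+1}F_\tau((0,R])^2\dd\tau\Big)^{1/2}\le CR^{\frac{1-\eta}2}\log\frac2R\qquad\forall\,t\ge0,\ 0<R\le1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{avg} and the monotonicity of $\Phi$, the middle term of \eqref{Sigma} is nonnegative (it vanishes if $x=y$ or $y=z$). Thus $\Sigma\ge W(x,y,z)P\ge0$ for $x\le y\le z$, and
\begin{equation}\label{ineq}
u'+c_0u\ge\frac13\int\Sigma\dd^3F_t+\int\cJ^+\dd^2F_t\ge0.
\end{equation}
Letting $\vep\to0$ in the monotone function $e^{c_0t}u$ proves the first assertion.

Fix $0<r\le1/2$ and let $J=(r,2r]$. Let $L\ge2$ be the least integer such that
\[
\sigma:=Ne^{-L/2}\le\tfrac1{18}(r/L)^{3/2}.
\]
Then $L\le C\log(1/r)$. Take $\vep=r/L$ and ${\cal P}=\{(y,z)\in J^2:|y-z|\le\vep\}$. Cutting $J$ into $L$ intervals of length $\vep$ and using the Cauchy-Schwarz inequality, we get
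\[
(F_t\otimes F_t)({\cal P})\ge F_t(J)^2/L.
\]
Let $x\le r/2$ and $(y,z)\in{\cal P}$, say with $y\le z$. Then $y-x\ge\vep$, so both $P$ and $\Delta\vp(x,y,z)$ are at least $e^{-1}(1-e^{-1})^2\vp(x)\ge\vp(x)/7$. By \eqref{lowW}, both $\Sigma$ and $\cK[\vp]$ are at least $\frac{b_0}{28}r^{\eta-1}\vp(x)$. The set $[0,r/2]\times{\cal P}$ has three disjoint images under permutations of the coordinates. Hence \eqref{ineq} gives
\[
u'+c_0u\ge\frac{b_0r^{\eta-1}}{28L}F_t(J)^2\int_{[0,r/2]}\vp\,\big({\rm d}F_t+\tfrac12{\rm d}m\big).
\]
Here $\int_{[0,r/2]}\vp\dd F_t\ge u-\sigma$ and $\frac12\int_0^\vep\vp\dd m\ge\vep^{3/2}/9\ge2\sigma$. The last integral is therefore at least $u+\sigma$, and
\begin{equation}\label{growth}
\frac{\rm d}{{\rm d}t}\log(u+\sigma)+c_0\ge\frac{b_0r^{\eta-1}}{28L}F_t(J)^2.
\end{equation}
Since $0\le u\le N$, the function $\log(u+\sigma)$ stays in an interval of length $\log(1+e^{L/2})\le L$. Integrating \eqref{growth}, we obtain
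\[
\int_t^{t+1}F_\tau((r,2r])^2\dd\tau\le\frac{28}{b_0}L(L+c_0)\,r^{1-\eta}\le Cr^{1-\eta}\log^2\frac1r.
\]
Take square roots and sum over $r=2^{-j}R$, $j\ge1$. Minkowski's inequality gives \eqref{apriori}.
\end{proof}

For $\eta\ge1$ we can instead let $\vep\to0$ in the equation itself. Let $\Xi$ be the symmetric function on $(0,\infty)^2$ given by
\[
\Xi(y,z)=W(0,y,z)-W(y,0,z),\qquad0<y\le z.
\]

\begin{lemma}\label{atom}
Let Assumption \ref{A2} hold with $\eta\ge1$, and put $X(t)=\int_{(0,\infty)^2}\Xi\dd^2F_t$. Then $|\Xi|\le4\max\{1,C_\Phi\}$, and
\begin{equation}\label{two}
\int_0^t\big(X(\tau)-c_0\big)n(\tau)\dd\tau\le n(t)-n(0)\le\int_0^tX(\tau)n(\tau)\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le\Phi\le r^2+\rho^2$. Hence $\partial_\rho\Phi(0,0)=0$ and $|\partial_\rho\Phi|\le C_\Phi(r+\rho)$. Let $x\le y\le z$. If $y=0$ then $\Sigma=0$, so assume $y>0$. In the integrals defining $W(x,y,z)$ and $W(z,x,y)$ we have $s,Y\le2\sqrt z$, and so $\Phi\le16z$. We bound the three terms of \eqref{Sigma} uniformly in $\vep$.

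First, convexity of $\vp$ on $[0,z]$ gives
\[
P\le\vp(z-(y-x))-\vp(z)\le\frac{y-x}z\big(\vp(0)-\vp(z)\big)\le\frac yz.
\]
Since $W(x,y,z)\le16\sqrt{z/y}$, the first term is at most $16$. Second, $0\le Q\le1$, with $Q=0$ if $y=z$. For $y<z$, Lemma \ref{kern} gives
\begin{equation}\label{diff}
|W(x,y,z)-W(y,x,z)|\le\frac{2C_\Phi\langle(s+Y)(Y-Y^\sharp)\rangle}{\sqrt{yz}}\le\frac{2C_\Phi\langle s+Y\rangle}{\sqrt z}\le8C_\Phi.
\end{equation}
Third, if $z<x+y$ then $z<2y$, and \eqref{W1} gives $W(z,x,y)\le16\sqrt{z/y}\le16\sqrt2$.

As $\vep\to0$, Lemma \ref{expo} shows that $\Sigma\to0$ if $x>0$, and $\Sigma\to\Xi(y,z)$ if $x=0<y$. By dominated convergence,
\[
\int_0^t\!\int\cK[\vp]\dd^3F_\tau\dd\tau\to\int_0^tX(\tau)n(\tau)\dd\tau.
\]
Together with \eqref{weak} and \eqref{J}, this proves \eqref{two}.

For $x=0$ we have $s+Y=\sqrt y+\sqrt z\le2\sqrt z$, so \eqref{diff} gives $|\Xi|\le4C_\Phi$ when $y<z$. On the diagonal, $0\le\Xi(y,y)=\Phi(\sqrt{2y},\sqrt{2y})/y\le4$.
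\end{proof}

\section{Proof of Theorem \ref{main}}

{\bf Part (I).} The existence statement is Theorem \ref{exist}. Let $F_t$ be any solution with initial datum $F_0$ satisfying \eqref{ent}, and let constants depend also on $\lambda$ and $C_0$. The first inequality in \eqref{conv} is trivial. Since $\|F_t-\Fbe\|_1\le2(N+E)$, we may assume $t\ge1$. Put
\[
R=t^{-\frac{3\lambda}{4-\eta}}\le1,\qquad h=R^{\frac{1-\eta}3}=t^{-\frac{(1-\eta)\lambda}{4-\eta}}\le1,
\]
so that $t^{-\lambda}/R=h$ and $\sqrt R\le h$. Lemma \ref{dist} gives
\begin{equation}\label{far}
\int_{(R,\infty)}(1+x)\dd|F_\tau-\Fbe|\le Ch\qquad\forall\,\tau\in[t-1,t].
\end{equation}
By Lemma \ref{shell}, there is a time $\tau\in[t-h,t]$ with
\[
F_\tau((0,R])\le Ch^{-1/2}R^{\frac{1-\eta}2}\log\frac2R=Ch\log\frac2R,
\]
and moreover $n(\tau)-n(t)\le c_0Nh$. Conservation of mass and \eqref{far} now yield
\[
F_t((0,R])=F_\tau((0,R])+n(\tau)-n(t)+(F_\tau-F_t)((R,\infty))\le Ch\log\frac2R.
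\]
Also $\Fbe((0,R])\le2\kappa\sqrt R\le Ch$. Since $F_t$ and $\Fbe$ have the same mass, the difference of their atoms at $0$ is at most $|F_t-\Fbe|((0,\infty))$. Therefore
\[
\|F_t-\Fbe\|_1\le2\int_{(0,\infty)}(1+x)\dd|F_t-\Fbe|\le Ch\log\frac2R,
\]
which is \eqref{conv}.

Finally assume \eqref{local} and take $\vep=1/2$ there. Since $4pE/N\le1$ and $2\beta\le1$, we have $(4pE/N)^{2\beta}\ge6E/N$. Also $(p/\beta)^{2p}\ge27(1-\eta)^{-3}$. Hence
\[
N\ge\frac{162\cdot2^{9.5}}{b_0(1-\eta)^3\log2}\Big(\frac EN\Big)^{3/2},\qquad\text{so}\qquad\frac{E^{3/2}}{N^{5/2}}<6\cdot10^{-6}\,b_0(1-\eta)^3.
\]
Raising this to the power $2/3$ and multiplying by $2.273$ gives the bound on $\TT$.

\medskip
{\bf Part (II).} By Lemma \ref{atom}, $X\le a$ and $n(t)\le n(0)+a\int_0^tn(\tau)\dd\tau$. Gronwall's lemma gives \eqref{noBEC}. If $n(0)=0$, then $n\equiv0$ and $\|F_t-\Fbe\|\ge\Fbe(\{0\})$, which is positive when $\TT<1$.\hfill$\Box$

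\medskip
{\bf Example.} We show that $a$ cannot be chosen independently of $\Phi$. Let $0<d<1/4$ and $F_0=\delta_0+\delta_d+\delta_1$, so that $N=3$ and $c_0\le\sqrt6$. Choose a smooth symmetric function $0\le\Phi\le1$ with $\Phi(\sqrt{2d},\sqrt2)=1$, supported in two small discs centered at this point and its mirror image. If the discs are small enough, then Assumption \ref{A2} holds for every $\eta\ge1$, the function $\Xi$ is continuous with compact support in $(0,\infty)^2$, and
\[
\Xi(d,1)=d^{-1/2},\qquad\Xi(d,d)=\Xi(1,1)=0.
\]
A solution with initial datum $F_0$ exists for every kernel \eqref{kernel}, by \cite{Lu2004} and \cite[Remark 1.3]{CL1}. For such a solution $X$ is continuous, $X(0)=2d^{-1/2}$, and $n(t)\to1$ as $t\to0$ by \eqref{two}. The lower bound in \eqref{two} gives
\[
\liminf_{t\to0}\frac{n(t)-n(0)}t\ge\frac2{\sqrt d}-\sqrt6.
\]
For small $d$ this exceeds any given number, in particular $48\sqrt2N^2$.

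\end{document}
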